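\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kk}{{\mathbf k}}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\divisor}{div}

\numberwithin{equation}{section}

\title{A short proof that the Brauer-Manin obstruction on a cubic surface persists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rivera and Viray showed that whether a smooth cubic surface over a global field has empty Brauer set is unaffected by extensions of degree prime to $3$. We give a short proof of their theorem that is the same in all characteristics. It rests on an explicit way of lowering the degree of a closed point, using only polynomials in one variable. We need no Bertini theorem, no earlier results on the Chow group of a cubic surface, and nothing about the structure of its Brauer group.
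\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Cassels and Swinnerton-Dyer predicts that a cubic hypersurface has a rational point as soon as it has a point over an extension of degree prime to $3$. Coray established this over local fields~\cite[Thm.~4.7]{Coray}. For cubic surfaces, Alexeev and Schreieder have recently established it over every field~\cite{AS}, building on work of Coray and of Voisin~\cite{Voisin}.

Over a global field, one can ask the same question with the Brauer set in place of the set of rational points. Rivera and Viray answered it for cubic surfaces, and the purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Thm.~1.1]{RV}}]\label{thm:Main}
Let $L/k$ be a finite extension of global fields with $3\nmid[L:k]$. For every smooth cubic surface $X$ over $k$,
\[
    X(\A_k)^{\Br}\neq\emptyset \iff X(\A_L)^{\Br}\neq\emptyset.
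\]
\end{theorem}

The proof in~\cite{RV} has a geometric half and an arithmetic half. The geometric half shows that, on a cubic surface with a rational point, twice any $0$-cycle is rationally equivalent to a combination of rational points. It starts from Colliot-Th\'el\`ene's theorem that points of degrees $1$ and $3$ generate the Chow group~\cite[Thm.~3.3(e)]{CT}. Both that theorem and its refinement in~\cite{RV} move $0$-cycles onto smooth curves, so they need Bertini theorems, including a special one in characteristic $2$. The arithmetic half uses results of Swinnerton-Dyer~\cite{SD} and of Colliot-Th\'el\`ene and Poonen~\cite{CTP} to reduce to one Brauer class of order $3$. Ieronymou's variant of the proof~\cite[Lemma~2.3 and Cor.~2.4]{Ieronymou} also relies on all of these inputs.

We use none of them, nor do we use~\cite{AS} or~\cite{Voisin}. Our main observation is that a suitable affine equation of $X$ is quadratic in each of two of its three variables. Given a closed point of degree $d$, we interpolate one of these two coordinates by a rational function of the third, and the parity of $d$ tells us which one to take. This puts the point on a double cover of the line of arithmetic genus less than $d$. There its degree can be lowered by hand, however singular the curve may be. We deduce that over a local field, if $h$ is the class of a line section and $D$ is a $0$-cycle of degree $1$, then $h-2D$ is the class of a rational point (Corollary~\ref{cor:Local}). This turns a point of $X(\A_L)^{\Br}$ directly into a point of $X(\A_k)^{\Br}$. The one arithmetic result on cubic surfaces that we quote is Coray's local theorem, which serves, exactly as in~\cite{RV}, to ensure local solubility.

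Several of the ideas have precedents. Lowering the degree of a point on a curve drawn through it is the method of~\cite{Coray} and~\cite{CT}. Giving up a factor of $2$ is the idea of~\cite{RV}, and for $d=3$ our curve is a version of the genus $2$ curve used there. Lemma~\ref{lem:Lines} is the classical chord and tangent process (see~\cite{Manin}), and Lemma~\ref{lem:Reduction} is the usual reduction step for divisors on hyperelliptic curves (see~\cite{Cantor}). The passage from local $0$-cycles to an adelic point is adapted from~\cite[Prop.~3.3]{Ieronymou}, which formalizes an argument of Colliot-Th\'el\`ene for quartic del Pezzo surfaces.

\subsection*{Conventions and notation}
Let $X\subset\PP^3_k$ be a smooth cubic surface over a field $k$. The residue field of a closed point $P$ is $\kk(P)$, and $\sim$ denotes rational equivalence. We let $R(X)\subset\CH_0(X)$ be the subgroup generated by $X(k)$. For a finite extension $K/k$, we let $N_{K/k}\colon\CH_0(X_K)\to\CH_0(X)$ be the pushforward, so that $N_{K/k}(D_K)=[K:k]D$.

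Intersecting a line $\ell\subset\PP^3_k$ with the divisor $X$ gives a class $h\in\CH_0(X)$ of degree $3$ that does not depend on $\ell$~\cite[\S2.6]{Fulton}. It is represented by $X\cap\ell$ if $\ell\not\subset X$, and by any divisor of degree $3$ on $\ell$ if $\ell\subset X$. We keep the name $h$ after extending the ground field.

We use the following standard facts about $\Br X=\HH^2_{\mathrm{et}}(X,\G_m)$; see~\cite[\S\S3.8, 6.4, 13.1]{CTS}. The rule $\langle\alpha,P\rangle=\Cor_{\kk(P)/k}\alpha(P)$ defines a bilinear pairing $\Br X\times\CH_0(X)\to\Br k$, compatible with extension of $k$. The corestriction $\Br X_K\to\Br X$ commutes with base change. Corestriction between local fields preserves invariants, and the local invariants of a Brauer class of a global field sum to zero.

\section{Lowering the degree of a closed point}

Throughout this section, $X\subset\PP^3_k$ is a smooth cubic surface over an infinite field $k$. After recording what can be done with lines (Lemma~\ref{lem:Lines}), we place a closed point on a double cover of the line (Lemma~\ref{lem:Interpolation}) and lower its degree there (Lemma~\ref{lem:Reduction}). Induction then gives Proposition~\ref{prop:Twice}.

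\begin{lemma}\label{lem:Lines}
Suppose that $X(k)\neq\emptyset$.
\begin{enumerate}
    \item The group $R(X)$ contains $h$ and all closed points of degree at most $2$.
    \item Every element of $R(X)$ of degree $1$ is the class of a $k$-point.
    \item The group $R(X)$ contains every closed point of $X$ that lies on the tangent plane at a $k$-point.
    \item The group $R(X)$ contains $6\CH_0(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An effective $0$-cycle $D$ of degree $2$ is the cycle of a length $2$ subscheme of $X$, which spans a $k$-line. Whether or not this line lies in $X$, we get $D+T\sim h$ for some $T\in X(k)$. This proves (1). Given $P,Q,S\in X(k)$, choose $T,T'\in X(k)$ with $P+Q+T\sim h$ and $S+T+T'\sim h$. Then $P+Q-S\sim T'$, and (2) follows by induction on the number of terms.

Now let $P$ be a closed point, let $K=\kk(P)$, and let $P'\in X(K)$ be the corresponding point. If $P$ lies on the tangent plane at a $k$-point $O\neq P$, then the line through $O$ and $P'$ gives $2O+P'\sim h$ on $X_K$. Applying $N_{K/k}$ gives $P\sim[K:k](h-2O)$, which proves (3).

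Finally, the section of $X_K$ by its tangent plane at $P'$ is singular at $P'$. The quadratic part of its local equation has a nontrivial zero over an extension $K'/K$ of degree at most $2$, and the line in that direction gives $3P'\sim h$ on $X_{K'}$. Hence $3[K':K]P\sim[K':k]h$, which proves (4).
\end{proof}

\begin{lemma}\label{lem:Interpolation}
Suppose that some $O\in X(k)$ lies on none of the $27$ lines of $X_{\bar k}$. Let $P\in X$ be a closed point of degree $d\geq3$ such that $\kk(P)/k$ has no proper intermediate field, and such that $P$ is not on the tangent plane at any $k$-point. Then there is an affine plane curve
\[
    C\colon\ z^2+a(t)z+b(t)=0,\qquad a,b\in k[t],\quad \deg a\leq d,\quad \deg b\leq 2d,
\]
a closed point $p\in C$ of degree $d$ with $\kk(p)=k(t(p))$, and a morphism $\phi$ from an open neighborhood of $p$ in $C$ to $X$ with $\phi(p)=P$.
\end{lemma}

\begin{proof}
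Choose coordinates so that $O=[0:0:0:1]$ and the tangent plane at $O$ is the plane at infinity of the chart $[1:t:x:y]$. In this chart, which contains $P$, the surface is defined by
\[
    G=y^2+q(t,x)y+c(t,x),\qquad \deg q\leq2,\quad\deg c\leq3.
\]
The quadratic part of $q$ is nonzero, since otherwise the section of $X$ at infinity would be a union of lines through $O$. Since $d\geq3$, the values $t(P)$ and $x(P)$ are not both in $k$. After a general linear change of $(t,x)$, we may therefore assume that $x^2$ occurs in $q$ and that $\tau:=t(P)$ is not in $k$. Thus $\kk(P)=k(\tau)$. After adding a multiple of $x$ to $y$, we may also assume that $x^3$ does not occur in $c$.

Now $G$ is quadratic in each of $x$ and $y$. The coefficient of $y^2$ is $1$, and the coefficient of $x^2$ is an equation of the tangent plane to $X$ at the $k$-point $[0:0:1:0]$. So neither coefficient vanishes at $P$. If we give $t,x,y$ the weights $1,1,2$, then every monomial of $G$ has weight at most $4$.

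Put $(r,s)=(x,y)$ if $d$ is even, and $(r,s)=(y,x)$ if $d$ is odd. Let $e$ be the weight of $r$, so that $s$ has weight $3-e$ and $d=2m+e+1$ for an integer $m\geq0$. The pairs $A,B\in k[t]$ with $\deg A\leq m+e$ and $\deg B\leq m$ form a vector space of dimension $d+1$, so some nonzero pair satisfies
\[
    A(\tau)=r(P)B(\tau)\quad\text{in }\kk(P).
\]
Here $B(\tau)\neq0$, since otherwise $A$ and $B$, which have degree less than $d$, would both be zero.

Substituting $r=A/B$ in $B^2G$ gives a polynomial $g_2(t)s^2+g_1(t)s+g_0(t)$. A monomial $t^ir^js^l$ of $G$ contributes $t^iA^jB^{2-j}$ to $g_l$, and this has degree at most $2m+i+ej\leq 2m+4-l(3-e)$. That is,
\[
    \deg g_2\leq d-(3-e),\qquad \deg g_1\leq d,\qquad \deg g_0\leq d+(3-e).
\]
Moreover $g_2(\tau)\neq0$, because the coefficient of $s^2$ in $G$ does not vanish at $P$. Take $a=g_1$ and $b=g_0g_2$. The formulas $r=A/B$ and $s=z/g_2$ define $\phi$ wherever $Bg_2\neq0$, and we let $p$ be the point $(t,z)=(\tau,\,g_2(\tau)s(P))$.
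\end{proof}

\begin{lemma}\label{lem:Reduction}
Let $P\in X$ be a closed point of degree $d\geq3$, and let $C,p,\phi$ be as in the conclusion of Lemma~\ref{lem:Interpolation}. Write $a=\sum a_it^i$ and $b=\sum b_it^i$, and suppose that $\lambda^2+a_d\lambda+b_{2d}=0$ for some $\lambda\in k$. Then $P$ is rationally equivalent to a $\Z$-linear combination of closed points of degree less than $d$.
\end{lemma}

\begin{proof}
If $z^2+az+b$ is reducible, then $p$ lies on a component of the form $z=f(t)$. The restriction of $\phi$ to this component extends to a morphism $\PP^1\to X$, and so $P\sim d\,\phi(\infty)$.

Otherwise, let $\widetilde C$ be the normal projective curve with function field $k(C)$, so that $\phi$ induces a morphism $\widetilde\phi\colon\widetilde C\to X$. Put $\tau=t(p)$. Since $1,\tau,\dots,\tau^{d-1}$ is a basis of $\kk(p)$, we can write $z(p)=f(\tau)$ with $f=\lambda t^d+(\text{terms of lower degree})\in k[t]$. The function $z-f$ is integral over $k[t]$, and its norm to $k(t)$ is the nonzero polynomial $f^2+af+b$. By the choice of $\lambda$, this polynomial has degree less than $2d$. Hence, on $\widetilde C$,
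\[
    \divisor(z-f)=Z+Z_\infty,
\]
where $Z$, the part lying over $\A^1$, is effective of degree less than $2d$, and $Z_\infty$ is supported over $t=\infty$, hence on points of degree at most $2$.

The divisor $Z$ contains a point $\widetilde p$ above $p$. Its degree is a multiple of $d$, and so equals $d$. Thus $Z-\widetilde p$ is effective of degree less than $d$, and
\[
    P=\widetilde\phi_*\widetilde p\sim-\widetilde\phi_*(Z-\widetilde p)-\widetilde\phi_*Z_\infty.\qedhere
\]
\end{proof}

\begin{prop}[{cf.~\cite[Lemma~2.1]{RV}}]\label{prop:Twice}
If some $k$-point of $X$ lies on none of the $27$ lines, then $2\CH_0(X)\subset R(X)$.
\end{prop}

\begin{proof}
Call a class $D$ \emph{good} if $2^jD\in R(X)$ for some $j\geq0$. The good classes form a subgroup, and by Lemma~\ref{lem:Lines}(4) it suffices to show that every closed point $P$ is good. We use induction on $d=\deg P$, for all $k$ and $X$ at once; note that the hypothesis passes to finite extensions of $k$. By Lemma~\ref{lem:Lines}(1) and (3), we may assume that $d\geq3$ and that $P$ is not on the tangent plane at any $k$-point.

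If $[K:k]<d$, then $N_{K/k}$ sends each $K$-point to a multiple of a closed point of degree less than $d$. By induction, it therefore sends good classes to good classes.

If there is a field $K$ with $k\subsetneq K\subsetneq\kk(P)$, then $P=N_{K/k}(P')$ for a closed point $P'\in X_K$ of degree less than $d$. Since $P'$ is good by induction, so is $P$.

If there is no such field, take $C,p,\phi$ from Lemma~\ref{lem:Interpolation}, and let $K=k(\lambda)$, where $\lambda^2+a_d\lambda+b_{2d}=0$. As $\kk(P)$ contains no quadratic extension of $k$, both $P_K$ and $p_K$ are closed points of degree $d$ over $K$. By Lemma~\ref{lem:Reduction} over $K$ and induction, $P_K$ is good. Since $[K:k]\leq2<d$, it follows that $N_{K/k}(P_K)=[K:k]P$ is good, and hence so is $P$.
\end{proof}

\begin{cor}\label{cor:Local}
If $k$ is a local field and $D\in\CH_0(X)$ has degree $1$, then $h-2D$ is the class of a $k$-point.
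\end{cor}

\begin{proof}
Coray's theorem~\cite[Thm.~4.7]{Coray} states that a cubic hypersurface over a local field has a rational point if it has a point over an extension of degree prime to $3$. (For archimedean fields this is clear.) Since $\deg D=1$, it gives $X(k)\neq\emptyset$. By the implicit function theorem, $X(k)$ is then Zariski dense, so it is not contained in the $27$ lines. Proposition~\ref{prop:Twice} and Lemma~\ref{lem:Lines}(1) show that $h-2D\in R(X)$. This class has degree $1$, so Lemma~\ref{lem:Lines}(2) applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}

We write $v$ for places of $k$ and $w$ for places of $L$. Since $k$ is a global field, we have $L\otimes_kk_v=\prod_{w|v}L_w$, whether or not $L/k$ is separable.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Suppose that $(P_w)\in X(\A_L)^{\Br}$, and choose integers $i,j$ with $i[L:k]+3j=1$. For each $v$, the class
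\[
    D_v:=i\sum_{w|v}N_{L_w/k_v}(P_w)+jh\in\CH_0(X_{k_v})
\]
has degree $1$. By Corollary~\ref{cor:Local}, there is a point $Q_v\in X(k_v)$ with $Q_v\sim h-2D_v$. As $X$ is projective, $(Q_v)$ is an adelic point. For every $\alpha\in\Br X$,
\[
    \sum_v\inv_v\alpha(Q_v)=(1-2j)\sum_v\inv_v\langle\alpha,h\rangle-2i\sum_w\inv_w\alpha(P_w).
\]
The first sum on the right vanishes because $\langle\alpha,h\rangle\in\Br k$, and the second because $(P_w)$ is orthogonal to $\alpha_L$. Hence $(Q_v)\in X(\A_k)^{\Br}$.

The converse holds for extensions of any degree, by an observation of Wittenberg (see~\cite[Lemma~2.1]{CV}) that we recall. Suppose that $(P_v)\in X(\A_k)^{\Br}$, and for $w|v$ let $P_w\in X(L_w)$ be the image of $P_v$. For $\beta\in\Br X_L$, the compatibility of corestriction with base change gives $(\Cor_{L/k}\beta)(P_v)=\sum_{w|v}\Cor_{L_w/k_v}\beta(P_w)$. Therefore
\[
    \sum_w\inv_w\beta(P_w)=\sum_v\inv_v(\Cor_{L/k}\beta)(P_v)=0,
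\]
and so $(P_w)\in X(\A_L)^{\Br}$.
\end{proof}

\begin{thebibliography}{CTP00}

\bibitem[AS26]{AS}
V. Alexeev and S. Schreieder, \emph{Two proofs of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces}, arXiv:2609.15930.

\bibitem[Can87]{Cantor}
D. G. Cantor, \emph{Computing in the Jacobian of a hyperelliptic curve}, Math. Comp. \textbf{48} (1987), 95--101.

\bibitem[CT20]{CT}
J.-L. Colliot-Th\'el\`ene, \emph{Z\'ero-cycles sur les surfaces de del Pezzo (Variations sur un th\`eme de Daniel Coray)}, Enseign. Math. \textbf{66} (2020), 447--487.

\bibitem[CTP00]{CTP}
J.-L. Colliot-Th\'el\`ene and B. Poonen, \emph{Algebraic families of nonzero elements of Shafarevich-Tate groups}, J. Amer. Math. Soc. \textbf{13} (2000), 83--99.

\bibitem[CTS21]{CTS}
J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer-Grothendieck group}, Ergeb. Math. Grenzgeb. (3), vol.~71, Springer, Cham, 2021.

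\bibitem[Cor76]{Coray}
D. F. Coray, \emph{Algebraic points on cubic hypersurfaces}, Acta Arith. \textbf{30} (1976), 267--296.

\bibitem[CV21]{CV}
B. Creutz and B. Viray, \emph{Quadratic points on intersections of two quadrics}, arXiv:2106.08560.

\bibitem[Ful98]{Fulton}
W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem[Ier21]{Ieronymou}
E. Ieronymou, \emph{Brauer-Manin obstruction for zero-cycles on certain varieties}, arXiv:2111.06153.

\bibitem[Man86]{Manin}
Yu. I. Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, 2nd ed., North-Holland, Amsterdam, 1986.

\bibitem[RV21]{RV}
C. Rivera and B. Viray, \emph{Persistence of the Brauer-Manin obstruction on cubic surfaces}, arXiv:2111.03546.

\bibitem[SD93]{SD}
P. Swinnerton-Dyer, \emph{The Brauer group of cubic surfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{113} (1993), 449--460.

\bibitem[Voi25]{Voisin}
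C. Voisin, \emph{Rank 2 vector bundles and degrees of points of del Pezzo surfaces}, arXiv:2509.17996.

\end{thebibliography}

\end{document}
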